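\documentclass[reqno,10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\EX}{\mathsf{E}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hadamard's formula and bounded local sets of the free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local set of the Gaussian free field is of bounded type if the conditional
mean of the field is a function with deterministic bounds. Aru, Sep\'ulveda
and Werner classified such sets under a topological hypothesis which excludes
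Cantor-like pieces. We remove the hypothesis. In a simply connected planar
domain, a local set with conditional mean in $[a,b]$ is, up to a polar set,
connected to the boundary. If $b-a$ is at least the height gap, it is
contained in the two-valued set with the same $a$ and $b$. In particular, the
values of its conditional mean characterize CLE${}_4$ among all local sets.
The boundary data may be any measurable function with values in $[a,b]$, and
one-sided bounds are allowed. In dimension three and higher, and for planar
fields with several components, all local sets of bounded type are polar.

The proofs rest on the fact that the fluctuations of the conditional mean are
measured by the decrement of the Green's function. A bound of Hadamard type
turns this into a nonlinear inequality in the hyperbolic plane, which has no
positive solutions.
\end{abstract}

\section{Introduction}
\label{sec: intro}

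A Gaussian free field is too rough to have level sets in the literal sense.
Their place is taken by the local sets of Schramm and Sheffield \cite{SS},
which are to the field what stopping times are to Brownian motion.

Let $\Phi$ be a free field in a domain $\Omega$, with a harmonic mean $M$ and
the Dirichlet Green's function as covariance. A local set consists of two
random objects coupled with $\Phi$:
\begin{itemize}
\item a relatively closed set $A\subset\Omega$;
\item a distribution $M_A$ on $\Omega$ which is harmonic in $\Omega\setminus A$.
\end{itemize}
Conditionally on these, $\Phi-M_A$ is required to be a free field in
$\Omega\setminus A$ with zero boundary values. Thus $M_A$ is the conditional
mean. The set is of \emph{bounded type} if $M_A$ is a function and
$|M_A|\leq K$ for a deterministic $K$. In the terminology of \cite{ASW,Sep},
it is thin and its harmonic function is bounded.

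The first example is SLE${}_4$, for which $M_A=\pm\lambda$ on the two sides of
the curve, with $\lambda=\sqrt{\pi/8}$. The second, due to Miller and
Sheffield, is the CLE${}_4$ carpet, for which $M_A=\pm2\lambda$ inside the
loops. Aru, Sep\'ulveda and Werner \cite{ASW} placed the carpet in a family of
two-valued sets, which has since also appeared in continuum descriptions of
the Ising model \cite{AHL,AlS}. They classified the sets of bounded type under
one more hypothesis, which is part of their definition: each component of $A$
that does not reach the boundary is isolated from the other components. This
leaves the following question open.
\begin{quotation}
Are there other local sets of bounded type, for instance Cantor sets, or sets
whose small components accumulate on a curve? Is the CLE${}_4$ carpet the only
local set of the zero boundary field with conditional mean $\pm2\lambda$?
\end{quotation}

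The field does not see polar sets, so these must be discarded first. Call $A$
\emph{reduced} if $A\cap W$ is non-polar for every open set $W$ that meets
$A$. Any local set becomes reduced after the removal of a polar set, without
change of $M_A$ (Section~\ref{sec: basic}). Our main result answers the
question. Inequalities involving $M_A$ are meant in the sense of
distributions, and statements about random sets hold almost surely.

\begin{theorem}\label{thm: main}
Let $\Omega$ be a bounded simply connected planar domain, let
$-\infty\leq a<b<\infty$, and let $\Phi$ be a free field in $\Omega$ whose
mean is any harmonic function with $a\leq M\leq b$. Let $A$ be a reduced local
set with $a\leq M_A\leq b$.
\begin{itemize}
\item[(i)] The set $A\cup\partial\Omega$ is connected.
\item[(ii)] Suppose that $b-a\geq2\lambda$. Among the reduced local sets with
these bounds there is exactly one, $T_{a,b}$, whose conditional mean takes
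only the values $a$ and $b$ off the set. It is a measurable function of
$\Phi$, and $A\subset T_{a,b}$. Conversely, every local set contained in
$T_{a,b}$ has its conditional mean between $a$ and $b$.
\item[(iii)] If $b-a<2\lambda$ and $M$ is constant, then $A$ is empty.
\end{itemize}
\end{theorem}

The second result shows that these sets have no analogue when either the
domain or the target has more dimensions.

\begin{theorem}\label{thm: none}
Every local set of bounded type of a zero boundary free field is polar in each
of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is a bounded domain in $\mathbb{R}^d$ with $d\geq3$;
\item[(b)] $\Omega$ is a bounded simply connected planar domain, and the field
has $N\geq2$ independent components.
\end{itemize}
\end{theorem}

The method starts from the article of Izyurov and Kyt\"ol\"a \cite{IK}. They
construct couplings of curves with the field by checking that the conditional
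mean is a martingale whose quadratic variation is the decrement of the Green's
function, and they compute the decrement by Hadamard's formula. We use this
relation in the opposite direction, as a constraint on an unknown set. To
compare two local sets one needs the conditional mean given their union, and
the danger is that it has a singular part at points where the sets accumulate
on each other. Such a part can be large only where the Green's function has
decreased a lot. At such places Brownian motion is killed quickly, which forces the
singular part to be still larger nearby. In effect its second moment $m$
satisfies $\Delta m\geq c\,m^2$ in the hyperbolic plane, and so it vanishes.

\bigskip

The rest of this section collects definitions and known facts.
Section~\ref{sec: comparison} develops the general tool. We write the basic
equations in Section~\ref{sec: basic}, and try them in
Section~\ref{sec: example} on the easy case $d\geq3$. The bound of Hadamard
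type is proved in Section~\ref{sec: Hadamard}, and it leads to a Liouville
property and a comparison principle in Sections~\ref{sec: Liouville}
and~\ref{sec: principle}. The applications follow:
Section~\ref{sec: scalar} proves Theorem~\ref{thm: main}, and
Section~\ref{sec: vector} treats fields with several components. A lemma on
unions of local sets is proved in Appendix~\ref{sec: unions}.

\subsubsection*{Relation to other work}
The closest work is \cite{ASW}. For zero boundary data and under the
topological hypothesis above, it shows that sets of bounded type are connected
to the boundary and lie in an iterated CLE${}_4$ carpet with somewhat larger
heights. Within that class it also proves uniqueness of two-valued sets, and
their non-existence for gaps smaller than $2\lambda$. Aru, Lupu and
Sep\'ulveda \cite{ALS1} treated piecewise constant boundary data and
introduced first passage sets, our case $a=-\infty$. Their uniqueness and
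comparison results again restrict the components of the competing set. Level
lines with more general boundary data were studied by Powell and Wu \cite{PW}.
Theorem~\ref{thm: main} makes no assumption on the set, gives the exact
constants, and in parts (i) and (ii) requires no regularity of the boundary
data. Unlike \cite{ALS1}, we do not consider multiply connected domains.

The description in \cite{SS} of the conditional mean given a union does not
cover points where the two sets accumulate on each other. For flow lines,
singular behaviour at such points is ruled out by arguments specific to those
curves \cite{MS}. Proposition~\ref{prop: Liouville} does this for arbitrary
sets, and it is the main new ingredient.

Several steps are borrowed. The observation that a conditional mean of one
sign forces polarity, and the strategy of deducing connectedness from a
comparison with CLE${}_4$, come from \cite{ASW}. Limits of local sets are
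taken as in \cite{ALS2}. The imaginary exponent in Section~\ref{sec: example}
is familiar from the study of two-valued sets \cite{SSV}; that short argument
may well be known to experts. The maximum principle in
Section~\ref{sec: Liouville} is a nonlocal version of those of Keller and
Osserman \cite{Kel,Oss} and of Cheng and Yau \cite{CY}. Finally,
Theorem~\ref{thm: none}(b) is a continuum counterpart of the degeneracy of
exit sets of the discrete vector-valued field, found by Aru, Garban and
Sep\'ulveda \cite{AGS} by different methods.

\subsection{Free fields and local sets}
\label{sec: local sets}

For an open set $U\subset\Omega$, let $G_U$ be the Dirichlet Green's function,
normalized by $-\Delta G_U(\cdot,y)=\delta_y$ and extended by zero outside
$U\times U$. The zero boundary field in $U$ is the centered Gaussian
distribution on $\Omega$ with covariance $G_U$. We write $\EX$ and $\PR$ for
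fields and local sets, and $E_z$ and $P_z$ for an independent Brownian motion
$Z$ started at $z$. Its hitting time of $A$ is $\tau_A$, and its exit time
from $U$ is $\sigma_U$. We freely use classical potential theory, including
the estimates of Koebe and Beurling \cite{GM}.

Let $(e_j)$ be an orthonormal basis of $H^1_0(U)$ consisting of smooth
compactly supported functions. For a free field $\Psi$ in an open set
containing $U$, put $\Psi^U=\sum_j\pair{\Psi}{-\Delta e_j}\,e_j$. The Markov
property says that $\Psi^U$ is a zero boundary field in $U$, and that
$\Psi-\Psi^U$ is harmonic in $U$ and independent of $\Psi^U$. Adding to $\Psi$
a distribution harmonic in $U$ does not change $\Psi^U$.

For a local set let $\sF_A=\sigma(A,M_A)$. Applying the Markov property to
$\Phi-M_A$, we get for each deterministic $U$:
\begin{equation}\label{eq: loc}\tag{Loc}
\text{on $\{A\cap U=\emptyset\}$, given $\sF_A$ and $\Phi-\Phi^U$, the field
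$\Phi^U$ is a zero boundary field in $U$.}
\end{equation}

Two local sets are called \emph{conditionally independent} if $(A,M_A)$ and
$(B,M_B)$ are independent given $\Phi$. This is automatic when one of them is
a function of $\Phi$. Part (a) of the next lemma is \cite[Lemma~3.10]{SS}, and
part (b) is a version of \cite[Lemma~3.11]{SS} for arbitrary sets. Both are
proved in Appendix~\ref{sec: unions}.

\begin{lemma}\label{lem: union}
Let $A$ and $B$ be conditionally independent local sets.
\begin{itemize}
\item[(a)] There is a distribution $M_{A\cup B}$, harmonic off $A\cup B$, such
that given $\sF_A$, $\sF_B$ and $M_{A\cup B}$, the field $\Phi-M_{A\cup B}$ is
a zero boundary field in $\Omega\setminus(A\cup B)$.
\item[(b)] In the open set $\Omega\setminus\overline{B\setminus A}$, the
difference $w=M_{A\cup B}-M_A$ is a function which vanishes on $A$. For all
open $U$ compactly contained in that set,
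\begin{equation}\label{eq: mean value}
w(z)=E_z\big[w(Z_{\sigma_U});\,\sigma_U<\tau_A\big],\qquad z\in U\setminus A .
\end{equation}
Moreover, $\EX[w(z)^2\,|\,\sF_B]$ is locally integrable in $\Omega\setminus B$.
\end{itemize}
\end{lemma}

\subsection{Two-valued sets and first passage sets}
\label{sec: known}

We need three facts about the known examples.
\begin{itemize}
\item[(T1)] {\bf Existence.} Let $-\infty\leq a<b<\infty$ with
$b-a\geq2\lambda$, and let the mean in the unit disc $\bD$ have piecewise
constant boundary values in $(a,b)$. There is a local set $T$ such that
$T\cup\partial\bD$ is connected, $a\leq M_T\leq b$, and $M_T\in\{a,b\}$ off
$T$ \cite{ASW,ALS1}.
\item[(T2)] {\bf CLE${}_4$.} For the zero boundary field and
$b=-a=2\lambda$, this set is a function of the field. The complementary
component $O$ containing a given point is compactly contained in the domain.
Given $O$, the value of $M_T$ on it is $\pm2\lambda$ with equal probabilities.
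The decrement of the logarithm of the conformal radius has the law of the exit
time of Brownian motion from an interval \cite{ASW}.
\item[(T3)] {\bf The smallest gap.} For a constant mean in $(a,b)$ and
$b-a=2\lambda$, the set is a union of disjoint simple crosscuts, finitely many
of which meet any compact subset of the domain. See \cite{ASW,AS,QW} for the
construction and \cite{ALS2} for local finiteness.
\end{itemize}
In (T2) the conformal radius of $O$ can be arbitrarily close to that of the
domain. By Schwarz's lemma and normality, $O$ therefore contains any given
compact set with positive probability. The fact (T3) is used only for
Theorem~\ref{thm: main}(iii).

\section{Comparison of local sets}
\label{sec: comparison}

\subsection{Basic equations}
\label{sec: basic}

Here $\Omega$ may be any bounded open set, in any dimension $d\geq2$. The
decrement of the Green's function caused by $A$ is
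\begin{equation}\label{eq: decrement}
Q_A(z,y)\;=\;G_\Omega(z,y)-G_{\Omega\setminus A}(z,y)
\;=\;E_z\big[G_\Omega(Z_{\tau_A},y);\,\tau_A<\sigma_\Omega\big].
\end{equation}
Hadamard's formula is the infinitesimal form of this identity. For a test
function $f$ we write $Q_A(f)=\iint f(z)Q_A(z,y)f(y)\,\ud z\,\ud y$. We also
write $Q_A(z)=Q_A(z,z)$ for $z\notin A$, and $Q_A(z)=\infty$ for $z\in A$.

Let $A$ be a local set and $X=M_A-M$. Computing
$\EX\exp(t\pair{\Phi-M}{f})$ by conditioning on $\sF_A$ gives
\begin{equation}\label{eq: basic}\tag{Exp}
\EX\Big[\exp\Big(t\pair{X}{f}-\frac{t^2}{2}\,Q_A(f)\Big)\Big]=1,
\qquad t\in\mathbb{C}.
\end{equation}
The terms of first and second order in $t$ are the mean and covariance
conditions of \cite{IK}. Chebyshev's inequality with $t=\pm x/q$ gives
$\PR[|\pair{X}{f}|>x,\ Q_A(f)\leq q]\leq2e^{-x^2/2q}$, and hence
\begin{equation}\label{eq: truncated f}
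\EX\big[\pair{X}{f}^2;\,Q_A(f)\leq q\big]\leq4q .
\end{equation}
Let $f$ run through radial probability densities shrinking to $z$. On
$\{z\notin A\}$ we eventually have $\pair{X}{f}=X(z)$ and $Q_A(f)=Q_A(z)$. By
Fatou's lemma, \eqref{eq: basic} survives as an upper bound for real $t$, so
\begin{equation}\label{eq: truncated}
\EX\big[X(z)^2;\,Q_A(z)\leq q\big]\leq4q .
\end{equation}
The same holds for a directional derivative of $X$ at $z$, with the
corresponding mixed derivative of $Q_A$ in place of $Q_A(z)$.

We record three consequences.

\emph{Reduction.} Let $A^*$ be obtained from $A$ by removing all rational
balls $W$ for which $A\cap W$ is polar. Then $A^*$ is reduced and
$A\setminus A^*$ is polar, so the zero boundary fields in the two complements
have the same law. If $g$ is a test function in such a ball, then
$Q_A(\Delta g)=0$, and $\pair{X}{\Delta g}=0$ by \eqref{eq: truncated f}.
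Thus $M_A$ is harmonic off $A^*$, and $(A^*,M_A)$ is a local set.

\emph{Means of one sign.} Suppose that almost surely $X\leq0$ in a
deterministic open set $O$. Since $\EX X=0$, we have $X=0$ in $O$. Then
\eqref{eq: basic} gives $Q_A(f)=0$ for all $f$ supported in $O$, and by
\eqref{eq: decrement} the set $A\cap O$ is polar.

\emph{Conditioning.} Let $A$ and $B$ be conditionally independent. By
Lemma~\ref{lem: union}(a), everything above holds conditionally on $\sF_B$,
with $\Omega\setminus B$ in place of $\Omega$ and $X=M_{A\cup B}-M_B$. The
test functions may still be supported anywhere in $\Omega$. In particular, if
$A\subset B$ then the decrement is zero, and
\begin{equation}\label{eq: nested}
M_{A\cup B}=M_B,\qquad M_A=\EX[M_B\,|\,\sF_A].
\end{equation}

\subsection{Example: three and more dimensions}
\label{sec: example}

When $d\geq3$ the decrement near a non-polar set grows like a power, and the
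basic equation is enough.

\begin{proof}[Proof of Theorem~\ref{thm: none}(a)]
Let $|M_A|\leq K$, and let $f$ be a smooth probability density. The real part
of \eqref{eq: basic} at $t=i/K$ gives
\[ \EX\exp\big(Q_A(f)/2K^2\big)\leq1/\cos1 . \]
Fix $\Omega'\Subset\Omega$. For small $r=2^{-n}$, choose $O(r^{-d})$ closed
balls $W$ of radius $r$, such that every ball of radius $r/2$ centered in
$\Omega'$ lies in one of them. Choose a density $f_W$ supported in each. By
the Borel--Cantelli lemma, $Q_A(f_W)\leq Cn$ for all these balls once $n$ is
large.

Now $Q_A(f)$ is the squared norm of the projection of $G_\Omega f$ to the
orthogonal complement of $H^1_0(\Omega\setminus A)$. This complement contains
the equilibrium potential $G_\Omega\mu$ of $A\cap W$. Its squared norm is the
capacity $\gamma$ of $A\cap W$, and it is at least $cr^{2-d}\gamma$ on $W$.
Therefore $Q_A(f_W)\geq c^2r^{4-2d}\gamma$, that is,
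\[ r^{2-d}\gamma\leq Cn\,r^{d-2} . \]
The right side is summable in $n$. By Wiener's criterion no point of $A$ is
regular for $A$, and by Kellogg's theorem $A$ is polar.
\end{proof}

\subsection{A bound of Hadamard type for arbitrary sets}
\label{sec: Hadamard}

From now on we work in the plane. For a Loewner chain, Hadamard's formula
expresses the decrement through Poisson kernels. For a general set we bound it
by the probabilities of being killed at each scale.

\begin{lemma}\label{lem: Hadamard}
Let $A$ be relatively closed in $\Omega=\bD$, with $0\notin A$. Let $p_s$ be
the probability that Brownian motion from $0$ hits $A$ no later than the
circle of radius $s$. Then
\[ Q_A(0)\;\leq\;\frac{2}{\pi}\int_0^1p_s\,\frac{\ud s}{s} . \]
\end{lemma}
\begin{proof}
By \eqref{eq: decrement},
\[ Q_A(0)=\frac1{2\pi}\int_0^1
P_0\big[\tau_A<\sigma_{\bD},\ |Z_{\tau_A}|<r\big]\,\frac{\ud r}{r} . \]
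Fix $r$. Put $\alpha_0=0$, let $\beta_k$ be the first time after $\alpha_k$
when $|Z|=\sqrt r$, and let $\alpha_{k+1}$ be the first time after $\beta_k$
when $|Z|=r$. Every visit to $\{|z|<r\}$ takes place in one of the intervals
$[\alpha_k,\beta_k]$, and $P_0[\alpha_k<\sigma_{\bD}]=2^{-k}$.

For $k\geq1$, given $\alpha_k<\sigma_{\bD}$, the point $Z_{\alpha_k}$ is
uniform on the circle of radius $r$, just as at the first visit to that
circle. So for every $k\geq0$ the conditional probability of hitting $A$
during $[\alpha_k,\beta_k]$ is at most $p_{\sqrt r}$. The probability in the
integral is thus at most $2p_{\sqrt r}$, and we substitute $s=\sqrt r$.
\end{proof}

\subsection{Basic equations imply a Liouville property}
\label{sec: Liouville}

The next statement assumes nothing about behaviour near the boundary.

\begin{proposition}\label{prop: Liouville}
Let $O$ be a bounded simply connected domain, $A$ a random relatively closed
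subset, and $Q_A$ the decrement computed in $O$. Let $v\geq0$ be a jointly
measurable random function on $O$ which vanishes on $A$. Assume that:
\begin{itemize}
\item[(V1)] $v(z)\leq E_z[v(Z_{\sigma_U});\,\sigma_U<\tau_A]$ for all open
$U\Subset O$ and $z\in U\setminus A$;
\item[(V2)] $\EX[v(z)^2;\,Q_A(z)\leq q]\leq4q$ for all $z\in O$ and $q>0$;
\item[(V3)] the function $m(z)=\EX[v(z)^2]$ is locally integrable.
\end{itemize}
Then almost surely $v=0$ almost everywhere.
\end{proposition}
\begin{proof}
The assumptions are conformally invariant, so let $O=\bD$. Denote by
$S_sF(z)$ the average of a function $F$ over the points
\begin{equation}\label{eq: circle}
y=\frac{z+\zeta}{1+\bar z\zeta},\qquad|\zeta|=s ,
\end{equation}
with $\zeta$ uniform. This is the expectation of $F$ at the exit of Brownian
motion from a hyperbolic disc centered at $z$. Let $p_s(z)$ be the probability
of hitting $A$ no later than that exit.

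\emph{An inequality for $m$.} By (V1) and the Cauchy--Schwarz inequality,
$v^2\leq(1-p_s)\,S_s(v^2)$. Hence
\[ v^2p_s\;\leq\;S_s(v^2)-v^2 . \]
Insert this in Lemma~\ref{lem: Hadamard}, transported to $z$, for $s<R$, and
use $p_s\leq1$ for $s\geq R$. Wherever $m$ is finite we obtain
\[ q\,\EX[v^2;\,Q_A>q]\;\leq\;\frac2\pi\int_0^R(S_sm-m)\frac{\ud s}{s}
+\frac2\pi\,m\log\frac1R . \]
By (V2) the left side is at least $q(m-4q)$. With $R=e^{-\pi q/4}$ this reads
\begin{equation}\label{eq: linear}
\frac q2\,m-4q^2\;\leq\;\frac2\pi\int_0^{e^{-\pi q/4}}(S_sm-m)\frac{\ud s}{s},
\qquad q>0 .
\end{equation}

The integrand is nonnegative, the inequalities are affine in $m$, and the
operators $S_s$ commute with one another. So \eqref{eq: linear} still holds if
$m$ is replaced by $\int S_rm\;k(r)\,\ud r$, where $k$ is a smooth probability
density with compact support in $(0,1)$. By (V3) the new function is
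continuous, and it suffices to show that it vanishes. We may therefore assume
that $m$ is continuous and that \eqref{eq: linear} holds everywhere. Choosing
$q=m(z)/16$ we get, wherever $m(z)>0$,
\begin{equation}\label{eq: KO}
m(z)^2\;\leq\;\frac{128}{\pi}\int_0^{R(z)}\big(S_sm(z)-m(z)\big)\frac{\ud s}{s},
\qquad R(z)=e^{-\pi m(z)/64}.
\end{equation}

\emph{The maximum principle.} Suppose that $m$ is not identically zero. After
a M\"obius transformation, $m_0=m(0)>0$. Let $\varrho(z)=-\log(1-|z|^2)$. For
the points \eqref{eq: circle},
\[ \delta:=\varrho(y)-\varrho(z)=-\log(1-s^2)+2\log|1+\bar z\zeta| . \]
So $\delta$ has average $-\log(1-s^2)$, and
$|\delta|\leq\ell(s):=\log\frac{1+s}{1-s}$.

For large $L$, let $z$ be a maximum point of the continuous compactly
supported function $m\,(L-\varrho)_+^2$, and put $h=L-\varrho(z)\in(0,L]$.
Then
\begin{equation}\label{eq: lower}
m(z)\,h^2\geq m_0L^2 .
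\end{equation}
Since $\ell(e^{-x})\leq Cx^{-1/2}$ for all $x>0$, it follows that
$\ell(R(z))\leq Ch/(L\sqrt{m_0})$. This is at most $h/2$ if $L$ is large. For
$s\leq R(z)$, maximality now gives
\[ m(y)\;\leq\;m(z)\Big(1-\frac\delta h\Big)^{-2}
\;\leq\;m(z)\Big(1+\frac{2\delta}{h}+\frac{8\delta^2}{h^2}\Big). \]
We average over $\zeta$ and insert the result in \eqref{eq: KO}. Both
$-\log(1-s^2)$ and $\ell(s)^2$ are integrable against $\ud s/s$ on $(0,1)$, so
\[ m(z)\,h^2\leq C(h+1)\leq C(L+1) \]
with an absolute constant. For large $L$ this contradicts \eqref{eq: lower}.
\end{proof}

\subsection{The comparison principle}
\label{sec: principle}

\begin{theorem}\label{thm: comparison}
Let $A$ and $B$ be conditionally independent local sets, and suppose that
$M_A\leq b$ for a deterministic constant $b$. Then, almost surely, $A\cap O$
is polar for every simply connected component $O$ of $\Omega\setminus B$ on
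which $M_B\geq b$. The same holds with both inequalities reversed.
\end{theorem}
\begin{proof}
Condition on $\sF_B$ and fix such a component $O$. In $O$ we write
\[ X=M_{A\cup B}-M_B=w-g,\qquad w=M_{A\cup B}-M_A,\qquad g=M_B-M_A . \]
By Lemma~\ref{lem: union}(b), $w$ is a function in $O$ which vanishes on $A$.
The distribution $g$ is a nonnegative measure in $O$, harmonic in
$O\setminus A$. Define $v=(w-g)_+$ on $O\setminus A$ and $v=0$ on $A$. Then
$X\leq v$ in $O$ as distributions.

We check the assumptions of Proposition~\ref{prop: Liouville}. As $g$ is
nonnegative and harmonic off $A$, Fatou's lemma gives
$g(z)\geq E_z[g(Z_{\sigma_U});\,\sigma_U<\tau_A]$. Subtracting this from
\eqref{eq: mean value} proves (V1). Off $A$ we have $v\leq|X|$, so (V2) is the
conditional form of \eqref{eq: truncated}. Finally $v\leq|w|$, so (V3) follows
from Lemma~\ref{lem: union}(b).

Hence $v=0$ and $X\leq0$ in $O$. As we saw in Section~\ref{sec: basic}, a mean
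of one sign forces $A\cap O$ to be polar. For the last assertion, change the
sign of the field.
\end{proof}

\begin{remark}
The same argument shows that intersection points carry no information, with no
bound on the means. Let $A$ and $B$ be conditionally independent, with
$\Omega$ simply connected and $B\cup\partial\Omega$ connected. Let $M'$ be a
copy of $M_{A\cup B}$, independent of it given $\sF_A$ and $\sF_B$. In each
component of $\Omega\setminus B$, the function $v=|M_{A\cup B}-M'|/2$
satisfies (V1)--(V3), so it vanishes. Thus the restriction of $M_{A\cup B}$ to
$\Omega\setminus B$ is determined by $(A,M_A,B,M_B)$.
\end{remark}

\section{The scalar field in simply connected domains}
\label{sec: scalar}

In this section we prove the three parts of Theorem~\ref{thm: main} in turn.

\subsection{Connectedness}
\label{sec: connected}

We show that a piece of $A$ detached from the boundary could be surrounded by
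a high loop, which the comparison principle forbids.

\begin{proof}[Proof of Theorem~\ref{thm: main}(i)]
If $A\cup\partial\Omega$ is disconnected, then $A$ has a nonempty compact
relatively open subset. Cover it by the cells of a fine hexagonal grid and take
the outer boundary of a component of their union. As $\Omega$ is simply
connected, this gives a polygonal Jordan domain $U\Subset\Omega$ which meets
$A$ and whose boundary does not. By countability, it suffices to fix polygonal
Jordan domains $V\Subset V'\Subset U\Subset\Omega$, to put
$Y=U\setminus\overline V$, and to show that
\[ \mathcal{E}=\{A\cap Y=\emptyset,\ A\cap V\neq\emptyset\} \]
has probability zero. Suppose that it does not.

Write $\Phi=H+\Psi$ with $\Psi=\Phi^U$, and fix $z_0\in V$. Take the set (T2)
of $\Psi$ in $U$, and let $O_1$ be the complementary component containing
$z_0$. Repeat the construction with the remaining zero boundary field in
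$O_1$, and so on, to obtain $O_1\supset O_2\supset\cdots$. The union $B_n$ of
$\Omega\setminus U$ and the first $n$ sets is a local set of $\Phi$ and a
function of $\Phi$. On $O_n$, its conditional mean is $H$ plus a sum of $n$
increments $\pm2\lambda$.

For a compact set $J\subset U$, let $\Gamma_n$ be the event that
$O_1\subset J$, that $O_n\supset\overline{V'}$, and that all $n$ increments
are positive. By (T2) we can fix $J$ such that $\PR[\Gamma_1]>0$. By (T2) and
induction, $\PR[\Gamma_n]>0$ for every $n$.

Given $O_n$ and $\Gamma_n$, the field $\Psi$ in $O_n$ is $2n\lambda$ plus a
zero boundary field. Free fields in two domains have equivalent laws on any
open set compactly contained in both, by the Markov property and the
Cameron--Martin theorem. So the law of $\Psi|_{V'}$ given $\Gamma_n$ is
equivalent to its unconditional law. This means that
$\PR[\Gamma_n\,|\,\Psi|_{V'}]>0$ almost surely. Since $\Psi-\Psi^Y$ is
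determined by $\Psi|_{V'}$, and $H$ is independent of $\Psi$, we get
\begin{equation}\label{eq: positive}
\PR\big[\Gamma_n\,\big|\,\Phi-\Phi^Y\big]>0\qquad\text{almost surely.}
\end{equation}

Choose $n$ so large that
$\mathcal{E}'=\mathcal{E}\cap\{H\geq b-2n\lambda\text{ on }J\}$ has positive
probability. This event is determined by $A$ and $\Phi-\Phi^Y$, so
\eqref{eq: loc} and \eqref{eq: positive} give
$\PR[\mathcal{E}'\cap\Gamma_n]>0$. On $\mathcal{E}'\cap\Gamma_n$ we have
$M_{B_n}\geq b$ on $O_n$. By Theorem~\ref{thm: comparison}, $A\cap O_n$ is
polar. But $A$ is reduced and meets $V\subset O_n$, a contradiction.
\end{proof}

In particular, all components of $\Omega\setminus A$ are simply connected.

\subsection{The largest set with given bounds}
\label{sec: largest}

\begin{proof}[Proof of Theorem~\ref{thm: main}(ii)]
By conformal invariance we take $\Omega=\bD$.

\emph{Existence.} Approximating the functions $M(rz)$ with $r\uparrow1$, we
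find harmonic functions $M^{(n)}\to M$, locally uniformly, whose boundary
values are piecewise constant and lie in $(a,b)$. Let $\Phi_0$ be a zero
boundary field. Let $T_n$ be the set (T1) for $\Phi_0+M^{(n)}$, and let $M_n$
be its conditional mean.

The distributions $M_n-M^{(n)}$ are conditional expectations of $\Phi_0$. They
are bounded in mean square in $H^{-1}(\bD)$, and hence tight in $H^{-2}(\bD)$.
Along a subsequence, therefore, $(\Phi_0,T_n\cup\partial\bD,M_n)$ converges in
law to a triple $(\Phi_0,T\cup\partial\bD,M_T)$, the sets converging in the
Hausdorff metric. We may assume that the convergence is almost sure. The set
$T\cup\partial\bD$ is connected, and $a\leq M_T\leq b$. A closed disc in
$\bD\setminus T$ eventually misses $T_n$, so $M_T$ equals $a$ or $b$ on it.

As the sets are connected, Beurling's estimate shows that
$\sigma_{\bD\setminus T_n}\to\sigma_{\bD\setminus T}$ in probability, from any
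starting point. Hence $\iint fG_{\bD\setminus T_n}f$ converges to
$\iint fG_{\bD\setminus T}f$ for every test function $f$. For bounded
continuous $F$ we can thus pass to the limit in
\[ \EX\Big[e^{i\pair{\Phi_0+M^{(n)}-M_n}{f}}F(T_n,M_n)\Big]
=\EX\Big[e^{-\frac12\iint fG_{\bD\setminus T_n}f}\,F(T_n,M_n)\Big]. \]
This shows that $T$ is a local set of $\Phi=\Phi_0+M$. It is reduced, because
it is connected to the boundary.

\emph{Maximality.} Couple $A$ and $T$ so that they are conditionally
independent. Every component of $\bD\setminus T$ is simply connected, and
$M_T$ equals $a$ or $b$ on it. By Theorem~\ref{thm: comparison} the reduced
set $A$ meets none of them, so $A\subset T$.

\emph{Measurability.} Apply this to two conditionally independent copies of
$T$. They coincide, and so do their means by \eqref{eq: nested}. Thus
$(T,M_T)$ is a function of $\Phi$, and $A\subset T$ holds in every coupling.

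\emph{Uniqueness.} Suppose that also $M_A\in\{a,b\}$ off $A$. By part (i), the
components of $\bD\setminus A$ are simply connected. We may then exchange the
roles of the two sets, and we get $T\subset A$.

The converse assertion follows from \eqref{eq: nested}.
\end{proof}

\begin{remark}
With $M=0$ and $b=-a=2\lambda$ we obtain the characterization of CLE${}_4$.
With $a=-\infty$ we obtain that the first passage set is the only reduced
local set with $M_A\leq b$ in $\Omega$ and $M_A=b$ off $A$.
\end{remark}

\subsection{The height gap}

\begin{proof}[Proof of Theorem~\ref{thm: main}(iii)]
Choose $a'<a$ and $b'>b$ with $b'-a'=2\lambda$, and let $T=T_{a',b'}$. By part
(ii), $A\subset T$, and $T$ is the set described in (T3). Suppose that $A$ is
not empty. By part (i) it contains a nondegenerate continuum, which by (T3) is
a subarc of one of the crosscuts. Let $x$ be an interior point of this subarc.
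The sets $A$ and $T$ coincide near $x$.

By \eqref{eq: nested} and Lemma~\ref{lem: union}(b), the bounded function
$w=M_T-M_A$ satisfies \eqref{eq: mean value} in a small disc around $x$. The
point $x$ is regular for $A$, so $w(z)\to0$ as $z\to x$. But off $T$ we have
$|w|\geq\min(a-a',b'-b)>0$, a contradiction.
\end{proof}

\section{Fields with several components}
\label{sec: vector}

We now prove Theorem~\ref{thm: none}(b). A local set for a vector-valued field
has a vector-valued mean $M_A$, and given $(A,M_A)$ the components of
$\Phi-M_A$ are independent zero boundary fields in $\Omega\setminus A$. It
suffices to treat two components, $\Phi=(\Phi^{(1)},\Phi^{(2)})$. The pair can
be viewed as one field on two disjoint copies of $\Omega$, so
Lemma~\ref{lem: union}(a) and Section~\ref{sec: basic} apply to it.

Suppose that $A$ is reduced, of bounded type, and nonempty with positive
probability. Let $b$ be the smallest constant with $M^{(1)}_A\leq b$ almost
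surely. A mean of one sign forces polarity, so $b>0$. Let $T=T_{-\infty,b}$ be
the first passage set of $\Phi^{(1)}$. By Theorem~\ref{thm: main},
$A\cup\partial\Omega$ is connected and $A\subset T$. The set $T$ is
independent of $\Phi^{(2)}$. It is therefore local for the pair, and given
$\Phi^{(1)}$ the mean $M^{(2)}_T$ is centered Gaussian with covariance $Q_T$.

The idea is that $A$ must follow $T$ closely where $M_A^{(1)}$ is close to
$b$. The Gaussian function $M^{(2)}_T$ is then close to the bounded function
$M^{(2)}_A$, and so it is nearly flat on too many scales.

Write $r_U(z)$ for the conformal radius at $z$ of the component of $U$
containing $z$. If $U'\subset U$ have simply connected components and
$z\in U'$, the explicit Green's function of the disc gives
\begin{equation}\label{eq: radii}
(G_U-G_{U'})(z,z)=\frac1{2\pi}\log\frac{r_U(z)}{r_{U'}(z)},\qquad
\partial_z\partial_{\bar y}(G_U-G_{U'})\big|_{y=z}
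=\frac1{4\pi}\Big(\frac1{r_{U'}(z)^2}-\frac1{r_U(z)^2}\Big).
\end{equation}
For $z\notin T$ put
\[ \rho(z)=\dist(z,T\cup\partial\Omega),\qquad
\xi(z)=\rho(z)\,\partial_zM^{(2)}_T(z). \]
In this section the constants $c,C,C_0,C_1,\theta,L$ are absolute.

\subsection{Flat points are rare}

Let $W$ be a disc with $\diam\,W\leq\dist(W,\partial\Omega)/10$, and condition
on $\Phi^{(1)}$. Consider points of $W\setminus T$ at which
$\rho\leq\diam\,W$. By \eqref{eq: radii} and Koebe's theorem, $\xi(z)$ has
variance at least $\frac1{4\pi}(\frac1{16}-\frac1{100})$.

If $\rho(y)\leq\rho(z)/8$, the covariances between the real and imaginary
parts of $\xi(z)$ and those of $\xi(y)$ are at most
$C(\rho(y)/\rho(z))^{1/2}$ in absolute value. Indeed,
$|z-y|\geq7\rho(z)/8$, so the contribution of $G_\Omega$ is at most
$C\rho(z)\rho(y)|z-y|^{-2}\leq C\rho(y)/\rho(z)$. The contribution of
$G_{\Omega\setminus T}$ is at most $CG_{\Omega\setminus T}(z,y)$ by Harnack's
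inequality, and this is at most $C(\rho(y)/\rho(z))^{1/2}$ by the estimates of
Koebe and Beurling.

Let $y_1,\dots,y_n$ be such points with $\rho(y_{i+1})\leq\theta\rho(y_i)$.
For each $i$ take the real or the imaginary part of $\xi(y_i)$, whichever has
the larger variance. If $\theta$ is small, their covariance matrix is at least
$c$ times the identity. Therefore
\begin{equation}\label{eq: small ball}
\PR\big[\,|\xi(y_i)|\leq\eta\text{ for all }i\;\big|\;\Phi^{(1)}\big]
\leq(C\eta)^n .
\end{equation}

A \emph{chain} in $W$ is a sequence $(z_k,j_k)_{k\geq0}$, with integers $j_k$
and points $z_k\in W\cap2^{-j_k}\mathbb{Z}^2$, such that
$2^{6-j_0}\leq\diam\,W$ and
\[ |j_{k+1}-j_k|\leq C_0,\qquad|z_{k+1}-z_k|\leq C_02^{-j_k},\qquad
j_k\geq j_0+k/4 . \]
The constant $C_0$ will come from Koebe's distortion theorem. Fix an integer
$L$ with $2^{6+C_0-L}\leq\theta$, and let $k_i$ be the first index with
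$j_{k_i}\geq j_0+iL$. Then $k_i\leq4iL$. Call an index $k$ \emph{flat} if
\[ 2^{-j_k}\leq\rho(z_k)\leq2^{6-j_k}\qquad\text{and}\qquad|\xi(z_k)|\leq\eta . \]

\begin{lemma}\label{lem: rare}
There is an absolute constant $\eta>0$ with the following property. Fix $W$
and $(z_0,j_0)$. The probability that some chain with this beginning has at
least $n/4$ flat indices among $k_1,\dots,k_n$ tends to zero as $n\to\infty$.
\end{lemma}
\begin{proof}
There are at most $C_1^n$ possibilities for the first $4nL$ steps of the
chain, and at most $2^n$ for the set of flat indices among $k_1,\dots,k_n$. By
the choice of $L$, the bound \eqref{eq: small ball} applies to the
corresponding points. For small $\eta$ the probability is thus at most
$(2C_1)^n(C\eta)^{n/4}$, which tends to zero.
\end{proof}

\subsection{Flat points near the highest boundary values}

We construct a chain which contradicts Lemma~\ref{lem: rare}. Fix $q>0$ so
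small that $e^{4\pi q}-1\leq8\pi q\leq1$ and $64q/\eta^2\leq1/4$. Then fix
$\varepsilon\in(0,b)$ with $3\varepsilon/\sqrt q\leq1/4$.

\emph{Boundary values on $\partial\Omega$.} We first check that $M_A^{(1)}$
tends to zero along Brownian paths that leave $\Omega$ without hitting $A$.
Let $Y_n$ be the exit points of $Z$ from a compact exhaustion of $\Omega$. On
the event in question, $P_{Y_n}[\tau_A<\sigma_\Omega]\to0$ by martingale
convergence. Since $A$ is connected to the boundary, Beurling's projection
theorem shows that the hyperbolic distance from $Y_n$ to $A$ tends to
infinity. So $Q_A(Y_n)\to0$. As $Z$ is independent of the field,
\eqref{eq: truncated} gives $M_A^{(1)}(Y_n)\to0$ in probability on that event.
The almost sure limit exists by boundedness, so it is zero.

\emph{The chain.} With positive probability there is a component $D$ of
$\Omega\setminus A$ in which $M^{(1)}_A$ exceeds $b-\varepsilon$ somewhere.
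Let $\phi:\bD\to D$ be conformal. Then a set of positive measure of points
$\zeta\in\partial\bD$ has the following properties:
\begin{itemize}
\item $M_A^{(1)}\circ\phi$ has a nontangential limit larger than
$b-\varepsilon$ at $\zeta$;
\item $M_A^{(2)}\circ\phi$ and $\phi$ have nontangential limits at $\zeta$, and
$\phi(\zeta)\in\Omega$;
\item $\int_0^1|\phi'(r\zeta)|^2\,\ud r<\infty$.
\end{itemize}
Here we used Fatou's theorem, the preceding paragraph, and the finite area of
$D$. Choose such $D$ and $\zeta$ using only $\sF_A$ and independent
randomness, and condition on all of this.

Put $d(z)=\dist(z,\partial D)$ and $x_k=\phi((1-2^{-k})\zeta)$. Define $j_k$
by $2^{4-j_k}\leq d(x_k)<2^{5-j_k}$, and let $z_k$ be a point of
$2^{-j_k}\mathbb{Z}^2$ nearest to $x_k$. Koebe's distortion theorem gives the
two bounds involving $C_0$. With the third property above, it also gives
$d(x_k)=O(2^{-k/2})$, so $j_k-k/4\to\infty$. The points $z_k$ converge to
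$\phi(\zeta)$, and their preimages converge to $\zeta$ nontangentially. Hence,
for large $k$,
\begin{equation}\label{eq: good}
M_A^{(1)}(z_k)>b-\varepsilon,\qquad
d(z_k)\,|\partial_zM_A^{(2)}(z_k)|\leq\eta/2 .
\end{equation}
Discard finitely many terms, and start at an index which minimizes $j_k-k/4$
among the remaining ones. We obtain a chain in a rational disc $W$, along
which \eqref{eq: good} holds throughout.

\emph{Each index is flat with probability at least $1/2$.} Fix $z=z_k$. We use
the conditional basic equations with $X=M_T-M_A$ and
$Q=G_{\Omega\setminus A}-G_{\Omega\setminus T}$. For a radial probability
density $f$ centered at $z$ and supported in $D$, we have
$\pair{X^{(1)}}{f}\leq\varepsilon$. So \eqref{eq: basic} gives
\[ \EX\big[1-e^{-t^2Q(f)/2}\big]\leq1-e^{-t\varepsilon}\leq t\varepsilon,
\qquad t>0 . \]
As $f$ shrinks to $z$, $Q(f)$ tends to $Q(z)$. This includes the value
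$\infty$ when $z\in T$, because $T$ is connected to the boundary. Taking
$t=q^{-1/2}$ we find
\[ \PR[Q(z)>q]\leq3\varepsilon/\sqrt q\leq1/4 . \]

Suppose that $Q(z)\leq q$. By \eqref{eq: radii} and Koebe's theorem,
$d(z)/8\leq\rho(z)\leq d(z)$, which gives the first condition for flatness.
Also by \eqref{eq: radii},
\[ d(z)^2\,\partial_z\partial_{\bar y}Q\big|_{y=z}
\leq\frac{e^{4\pi q}-1}{4\pi}\leq2q . \]
The version of \eqref{eq: truncated} for derivatives, applied to the real and
imaginary parts, yields
\[ \EX\big[\,|d(z)\,\partial_zX^{(2)}(z)|^2;\;Q(z)\leq q\big]\leq16q . \]
So the probability that $Q(z)\leq q$ and
$d(z)|\partial_zX^{(2)}(z)|>\eta/2$ is at most $64q/\eta^2\leq1/4$. Outside
the two exceptional events, \eqref{eq: good} shows that $k$ is flat.

\emph{Conclusion.} For every $n$, with conditional probability at least $1/3$,
at least $n/4$ of the indices $k_1,\dots,k_n$ are flat. There are countably
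many choices of $(W,z_0,j_0)$, so one of them occurs with positive
probability. This contradicts Lemma~\ref{lem: rare}, and
Theorem~\ref{thm: none}(b) is proved. \qed

\appendix

\section{Unions of local sets and Lemma~\ref{lem: union}}
\label{sec: unions}

For part (a) we recall the argument of \cite{SS}, which does not need $\Omega$
to be connected. Fix an open set $U$. By \eqref{eq: loc}, for bounded
$\sF_A$-measurable $F$ the conditional expectation
$\EX[F\,1_{\{A\cap U=\emptyset\}}\,|\,\Phi]$ is a function of $\Phi-\Phi^U$.
The same holds for $B$, and by conditional independence for products. So
\eqref{eq: loc} holds for $A\cup B$, with conditioning on both $\sF_A$ and
$\sF_B$.

Let $U_n$ be the interior of the union of the closed dyadic squares of side
$2^{-n}$ contained in $\Omega\setminus(A\cup B)$. It takes finitely many
values. Hence $\Phi^{U_n}$ is a zero boundary field in $U_n$, conditionally on
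$\sF_A$, $\sF_B$ and $\Phi-\Phi^{U_n}$. As $n\to\infty$, these fields converge
to a zero boundary field in $\Omega\setminus(A\cup B)$. Let $M_{A\cup B}$ be
$\Phi$ minus the limit. For each $n$ it is a function of $A$, $B$ and
$\Phi-\Phi^{U_n}$. Given $\sF_A$ and $\sF_B$, it is therefore independent of
every $\Phi^{U_n}$, and so of the limit. This proves (a).

For part (b), fix $W'\Subset W\Subset\Omega$, each a finite union of rational
discs, and consider the event $\{B\cap W\subset A\}$. Let $(\Psi,V)$ be either
of the pairs
\[ \big(\Phi-M_A,\ \Omega\setminus A\big),\qquad
\big(\Phi-M_{A\cup B},\ \Omega\setminus(A\cup B)\big). \]
In the first case we condition on $\sF_A$. In the second we condition as in
part (a), and restrict to our event. In both cases $\Psi$ is a zero boundary
field in $V$, and $V\cap W=W\setminus A$. The field
$\Theta=\Psi-\Psi^{W\setminus A}$ is Gaussian. Its covariance in $W\times W$
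vanishes if either point is in $A$, and otherwise equals
\[ \Lambda(z,y)=E_z\big[G_V(Z_{\sigma_W},y);\,\sigma_W<\tau_A\big]
\;\leq\;(G_\Omega-G_W)(z,y). \]
This kernel is nonnegative and locally bounded in $W\times W$. Consequently
$\Theta$ is a locally square integrable function in $W$, which vanishes on $A$
and is harmonic in $W\setminus A$.

By the strong Markov property, $\Lambda$ satisfies \eqref{eq: mean value} with
$U=W'$ in each variable. The difference between the two sides of
\eqref{eq: mean value} for $\Theta$ therefore has variance zero. So $\Theta$
satisfies this identity almost surely on a countable dense subset of
$W'\setminus A$, with absolutely convergent expectations. By Harnack's
inequality and continuity, it does so on all of $W'\setminus A$. The strong
Markov property then gives the identity simultaneously for all open
$U\Subset W'$.

On our event, $w$ is harmonic in $W\setminus A$ and is the difference of the
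two fields $\Psi$. Their parts $\Psi^{W\setminus A}$ thus agree, and $w$ is
the difference of the two fields $\Theta$. Every $U$ in the statement is
compactly contained in $W'$ for one of the countably many pairs $(W',W)$ for
which the event holds. This proves \eqref{eq: mean value}. Finally,
\[ \EX\big[w(z)^2;\,B\cap W=\emptyset\big]\leq4\,(G_\Omega-G_W)(z,z),
\qquad z\in W . \]
The right side is locally bounded, and the event $\{B\cap W=\emptyset\}$
belongs to $\sF_B$. The local integrability follows. \qed

\end{document}
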